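\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tame}{tame}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\alg}[1]{{\boldsymbol{#1}}}
\newcommand{\model}[1]{{\underline{\boldsymbol{#1}}}}
\newcommand{\Gm}{\alg{G}_{\mathrm m}}
\newcommand{\Gmbar}{\alg{\bar G}_{\mathrm m}}
\newcommand{\KK}{\alg{K}_2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Apart}{\mathcal A}
\newcommand{\pp}{\mathfrak p}
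\newcommand{\eps}{\epsilon}

\begin{document}

\title[Residual extensions of all smooth models]{Taming ramification: Residual extensions of all smooth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A central extension of a reductive group by $\KK$, over a henselian discretely valued field, induces a central extension by the multiplicative group on the special fibre of each smooth model. Brylinski and Deligne asked for this residual extension in terms of their invariants, above all for maximal bounded subgroups.

We determine it for every smooth affine model of every connected reductive group. The special fibre may be disconnected, the group may be wildly ramified, and the residue field may be imperfect. The main tool is a canonical lift of the norm map of a torus to its extension by $\KK$.
\end{abstract}
\maketitle

\section*{Preliminaries}

\subsection{Introduction}
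Let $F$ be a henselian discretely valued field, with valuation ring $\OO$ and residue field $\FF$. Consider a connected reductive $F$-group $\alg G$ and a central extension
$$1\to\KK\to\alg G'\to\alg G\to1 .$$
Brylinski and Deligne \cite{BD} classify such extensions by three invariants $(Q,E,\phi)$. To each smooth model $\model G$ of $\alg G$ over $\OO$ they attach a \emph{residual extension} of the special fibre,
$$1\to\Gmbar\to\alg{\bar G}'\to\alg{\bar G}\to1,$$
which governs the tame cover of $\model G(\OO)$. For the models of Bruhat and Tits, their Question 12.13(i) is the following. They single out the case in which $\model G(\OO)$ is a maximal bounded subgroup.

\begin{question}\label{Q1}
How does one compute $\alg{\bar G}'$ from $(Q,E,\phi)$?
\end{question}

Weissman \cite{We1} classified the central extensions of a connected reductive group by $\Gm$ over a perfect field, and used this to compute residual extensions of parahoric subgroups root by root. Zhao \cite{Zh1} extended that classification to any base. Question \ref{Q1} is answered for reductive models in \cite{We2}. Gao and Weissman \cite{GW} answered it for all parahorics of an unramified group over a local field, when the cover is defined over $\OO$. An \'etale counterpart of the residual extension appears in recent work of Le and Zhao \cite{LZ}.

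The computations of \cite{We1,We2,GW} produce root data, so they see only the identity component of the special fibre. A maximal bounded subgroup is often larger than its parahoric. For a ramified torus the reductive quotient can even be finite, and carry a nonabelian residual extension. One cannot find this extension by splitting the torus, because a field extension of ramification index $e$ raises the tame symbol to the power $e$. We are thus led to a second question.

\begin{question}\label{Q2}
What is the tame cover of a ramified torus?
\end{question}

We answer Question \ref{Q2} by lifting the norm map to $\alg T'$ (Theorem \ref{NormRelations}). For perfect $\FF$ this gives generators and relations, whatever the ramification (Theorem \ref{TorusTheorem}). In the tamely ramified case the relations have the same form as those in the theory of twisted lattice vertex operators of Lepowsky \cite{Lep} and Bakalov--Kac \cite{BK}. Our construction is a K-theoretic analogue of the normally ordered products used there.

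We then answer Question \ref{Q1} for every smooth affine model, with no hypothesis on $\alg G$, $\alg G'$ or $\FF$. The answer has two parts.
\begin{enumerate}
\item If $\FF$ is perfect, $\alg{\bar G}'$ is pulled back from the reductive quotient of the full stabilizer of a point of the building. Theorem \ref{MainPerfect} constructs the extension of this possibly disconnected group from $(Q,E,\phi)$, together with its Galois action.
\item For any $\FF$, the first part computes $\alg{\bar G}'$ over the perfect closure. Theorem \ref{MainImperfect} then determines the $\FF$-structure. This step takes the form of a test for rational points, rather than a presentation. The test involves a class in $\KK/m$, computed from $(Q,E)$ in Theorem \ref{Kummer}.
\end{enumerate}
We close with two examples in which the extension is trivial on the parahoric but not on the maximal bounded subgroup.

\subsection{Notation}
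As in \cite{We1}, boldface denotes schemes and sheaves, an underline denotes an integral model, and a bar denotes a special fibre or a reduction. A \emph{model} is a smooth affine group scheme with given generic fibre. We write $[g,h]=ghg^{-1}h^{-1}$, and $\Int(g)$ for conjugation by any lift of $g$. A map is \emph{pointed} if it sends $1$ to $1$.

When $F$ is valued, $K$ is its maximal unramified extension, and $k$ is the residue field of $K$. We normalize $\val(K^\times)=\ZZ$.

\subsection{K-groups}
We write $\KK$ multiplicatively. For distinct nonzero elements $a,b$ of a field, put
$$c(a,b)=\{a,b-a\}=\{a,1-b/a\}.$$
The Steinberg relation gives $c(a,b)=\{b,1-b/a\}$. Since $1-b/a=(-b/a)(1-a/b)$, we obtain
\begin{equation}\label{cIdentity}
c(a,b)=\{a,b\}\,c(b,a).
\end{equation}

The tame symbol is normalized by $\tame\{\varpi,u\}=\bar u$, for a uniformizer $\varpi$ and a unit $u$. We write $\Nm$ for norms and for transfers in K-theory. For $L/F$ finite Galois and $V$ an $F$-scheme, the transfer from $V_L$ to $V$ commutes with pullback in $V$. Its composite with restriction is the product of the Galois conjugates. If $L/F$ is separable and totally ramified, then $\tame_F\circ\Nm=\tame_L$. See \cite[Chapter 7]{GS} for symbols and transfers over fields.

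\section{Brylinski--Deligne extensions}
This section collects the known results that we use. Until \S\ref{ResSection}, $F$ is any field.

\subsection{The invariants}\label{Invariants}
Let $\alg T$ be a maximal $F$-torus of $\alg G$, with normalizer $\alg N$ and cocharacter lattice $Y$. Let $L/F$ be a finite Galois extension splitting $\alg T$, with group $\Gamma$. The invariant $Q$ is a Weyl- and $\Gamma$-invariant quadratic form on $Y$. Put $B(y,w)=Q(y+w)-Q(y)-Q(w)$.

The invariant $E$ is a $\Gamma$-equivariant central extension of $Y$ by $L^\times$. By \cite[\S3]{BD} it is the group of pointed maps $\Gm\to\alg T'$ over $L$ which lift cocharacters, under pointwise multiplication. The element $z\in L^\times$ is the map $\tau\mapsto\{\tau,z\}$. \emph{Throughout, $\eps$ and $\eta$ denote elements of $E$ above $y$ and $w$, respectively}, and likewise with subscripts. The cocycles of \cite[\S3.9--3.13]{BD} give
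\begin{equation}\label{Split}
\eps(a)\eps(b)=\{a,b\}^{Q(y)}\eps(ab),\qquad [\eps(a),\eta(b)]=\{a,b\}^{B(y,w)}.
\end{equation}
In particular the map $\tau\mapsto\eps(\tau^r)$ is the element $\eps^{[r]}=(-1)^{Q(y)r(r-1)/2}\eps^r$.

The extension $\alg G'$ splits uniquely over split unipotent groups \cite[Proposition 3.2]{BD}. So a root homomorphism $e_\alpha$ over $L$ and its opposite $e_{-\alpha}$ have canonical lifts $e'_{\pm\alpha}$. Put
$$n'_\alpha(\tau)=e'_\alpha(\tau)e'_{-\alpha}(-\tau^{-1})e'_\alpha(\tau),\qquad h_\alpha(\tau)=n'_\alpha(\tau)n'_\alpha(-1).$$
Then $h_\alpha\in E$ lies above $\alpha^\vee$. Giving the third invariant $\phi$ amounts to giving these elements \cite[\S11]{BD}. Let $n_\alpha\in\alg N(L)$ be the image of $n'_\alpha(1)$. The action of $\alg N(L)$ on $E$ is given by
\begin{equation}\label{Action}
\Int(w(a))\eps=a^{-B(w,y)}\eps,\qquad \Int(n_\alpha)\eps=\eps\cdot h_\alpha^{[-\langle\alpha,y\rangle]}.
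\end{equation}
The first formula follows from \eqref{Split}, and the second from $\Int(y(\tau)^{-1})n'_\alpha(1)=n'_\alpha(\tau^{-\langle\alpha,y\rangle})$.

The invariants for another maximal $F$-torus $g\alg Tg^{-1}$, with $g\in\alg G(F^{\mathrm{sep}})$, are obtained by twisting the Galois action by the cocycle $g^{-1}\sigma(g)$, acting through \eqref{Action}. We may therefore work with whichever torus is convenient.

\subsection{Descent}
The group $\KK(F)$ does not satisfy Galois descent, but sections normalized at a point do.

\begin{lemma}[{\cite[\S2]{BD}}]\label{Descent}
Let $P$ be a $\KK$-torsor on a smooth geometrically connected $F$-variety $V$. Fix $o\in V(F)$ and an element $p_0$ of the fibre at $o$. Base change is a bijection from the sections of $P$ through $p_0$ to the $\Gamma$-invariant sections of $P_L$ through $p_0$.
\end{lemma}
\begin{proof}
A theorem of Colliot-Th\'el\`ene and Suslin (see \cite[\S2]{BD}) gives
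$$\KK(F(V))/\KK(F)\xrightarrow{\ \sim\ }\big(\KK(L(V))/\KK(L)\big)^\Gamma .$$
Hence two sections which agree over $L$ differ by a constant, and this proves injectivity. Also, an invariant section is a constant multiple of the base change of a rational section over $F$. That rational section is regular, since regularity is the vanishing of residues, which can be checked over $L$. Normalize it at $o$.
\end{proof}

In particular $E^\Gamma$ is the group of pointed lifts of cocharacters over $F$. By Hilbert's Theorem 90 it is an extension of $Y^\Gamma$ by $F^\times$.

\subsection{Residual extensions}\label{ResSection}
Now let $F$ be henselian and discretely valued. The \emph{tame extension} $\tilde G_K$ of $\alg G(K)$ by $k^\times$ is the pushout of $\alg G'(K)$ by the tame symbol.

Let $\model G$ be a model. Over $\OO_K$, each point of the special fibre has a neighbourhood on whose generic fibre the torsor $\alg G'$ is trivial, as one sees by translating a rational section by $\model G(\OO_K)$. The residues of the transition functions along the special fibre define $\alg{\bar G}'$. Residues commute with pullback between smooth schemes, and this gives the following properties \cite[12.9--12.12]{BD}.
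\begin{enumerate}
\item[(R1)] The restriction of $\tilde G_K$ to $\model G(\OO_K)$ is the pullback of $\alg{\bar G}'(k)$, equivariantly for $\Gal(K/F)$.
\item[(R2)] The construction is functorial in the pair $(\model G,\alg G')$. It commutes with extensions of $F$ of ramification index one.
\item[(R3)] Let $\model X$ be smooth over $\OO_K$, and let $\model X\to\model G$ be a morphism. Any lift $\alg X\to\alg G'$ of its generic fibre induces a morphism $\alg{\bar X}\to\alg{\bar G}'$, compatible with (R1) on $\OO_K$-points.
\end{enumerate}

Over a perfect field, a central extension by $\Gm$ splits uniquely over a smooth connected unipotent subgroup. It therefore descends to the quotient by the unipotent radical. For a connected reductive group, the extension is determined up to unique isomorphism by the induced extension of the cocharacter lattice by $\ZZ$, together with the lifts of the coroots \cite[\S1]{We1}.

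\section{Lifting the norm}
In this section $F$ is any infinite field, and the notation is that of \S\ref{Invariants}. We wish to lift the element $\Nm y(a)\in\alg T(F)$, for $a\in L^\times$. The product of the conjugates of $\eps(a)$ depends on their order, so we begin by correcting it.

\subsection{Symmetric products}
For $\eps_1,\dots,\eps_n\in E$ and distinct nonzero $a_1,\dots,a_n$ in a field containing $L$, consider
\begin{equation}\label{Product}
\eps_1(a_1)\cdots\eps_n(a_n)\cdot\prod_{i<j}c(a_i,a_j)^{-B(y_i,y_j)} .
\end{equation}
By \eqref{cIdentity} and \eqref{Split}, this is unchanged when two adjacent pairs $(\eps_i,a_i)$ are exchanged. So it does not depend on the order of the pairs. Write $\Psi(\eps,a)$ for its value on the family $(\gamma\eps,\gamma a)_{\gamma\in\Gamma}$.

Let $\alg V\subset\alg R_{L/F}\mathbb A^1$ be the open set where the conjugates of $a$ are distinct and differ from $0$ and $1$. Put $a_\tau=1+\tau(a-1)$. Let $\alg W\subset\mathbb A^1\times\alg V$ be the open set of pairs $(\tau,a)$ with $a_\tau$ invertible. It contains the slices $\tau=0$ and $\tau=1$.

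\begin{proposition}\label{Path}
There is a unique lift $\alg W\to\alg T'$ of $\Nm y(a_\tau)$, defined over $F$, which equals $1$ along $\tau=0$ and becomes $\Psi(\eps,a_\tau)$ over $L$.
\end{proposition}
\begin{proof}
Since $1-\gamma a_\tau=\tau(1-\gamma a)$, the Steinberg relation gives
\begin{equation}\label{Regular}
c(\gamma a_\tau,\delta a_\tau)=\{\gamma a_\tau,\tau(\delta a-\gamma a)\}=\Big\{\gamma a_\tau,\frac{\delta a-\gamma a}{1-\gamma a}\Big\}.
\end{equation}
This is a symbol of units on $\alg W_L$, trivial at $\tau=0$. Hence $\Psi(\eps,a_\tau)$ is regular on $\alg W_L$ and equals $1$ at $\tau=0$. It is $\Gamma$-invariant because it does not depend on an order.

Apply Lemma \ref{Descent} at a rational point $(0,a_0)$. The resulting section equals $1$ on the whole slice $\tau=0$, by the same lemma applied to $\alg V$.
\end{proof}

\begin{definition}
The \emph{lifted norm} $\nu(\eps,\cdot):\alg V\to\alg T'$ is the restriction of this section to $\tau=1$.
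\end{definition}

\subsection{Relations}
Fix $a\in\alg V(F)$. List the conjugates of $(\eps,a)$ as $(\eps_i,a_i)$, and put
\begin{equation}\label{Sharp}
\eps^\sharp=\eps_1\cdots\eps_n\cdot(\Nm a)^{Q(y)}\prod_{i<j}(a_j^{-1}-a_i^{-1})^{-B(y_i,y_j)}\ \in E.
\end{equation}
The commutator of $E$ is $(-1)^B$, so this too is independent of the order. Thus $\eps^\sharp\in E^\Gamma$.

\begin{theorem}\label{NormRelations}
Let $z\in L^\times$, $\gamma\in\Gamma$, $g\in\alg N(F)$ and $\lambda\in F^\times$. The following hold in $\alg T'(F)$.
\begin{enumerate}
\item $\nu(z\eps,a)=\Nm\{a,z\}\cdot\nu(\eps,a)$.
\item $\nu(\eps,a)\nu(\eta,a)=\Nm\big(\prod_{\delta\ne1}c(a,\delta a)^{B(y,\delta w)}\big)\cdot\nu(\eps\eta,a)$.
\item $\nu(\gamma\eps,\gamma a)=\nu(\eps,a)$, and $\Int(g)\nu(\eps,a)=\nu(\Int(g)\eps,a)$.
\item $\nu(\eps,\lambda a)=\nu(\eps,a)\,\eps^\sharp(\lambda)$, if $\lambda a\in\alg V(F)$.
\item $[\nu(\eps,a),\eta(\lambda)]=\{\Nm a,\lambda\}^{B(y,w)}$, if $\eta\in E^\Gamma$.
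\end{enumerate}
\end{theorem}
\begin{proof}
In (1)--(3), replace $a$ by $a_\tau$ and $\nu$ by the section of Proposition \ref{Path}. By \eqref{Regular}, both sides become sections over $\alg W$ which equal $1$ at $\tau=0$. In (4) and (5), both sides are sections over an open subset of the $\lambda$-line, and they agree at $\lambda=1$. By Lemma \ref{Descent} it suffices to check each identity over $L$, with $\Psi$ in place of $\nu$. There (1) and (3) are clear, and (5) follows from \eqref{Split}.

For (2), rearranging $\prod\eps_i(a_i)\prod\eta_j(a_j)$ into $\prod(\eps_i\eta_i)(a_i)$ produces the factor $\prod_{i>j}\{a_i,a_j\}^{B(y_i,w_j)}$. Therefore
\begin{align*}
\frac{\Psi(\eps,a)\Psi(\eta,a)}{\Psi(\eps\eta,a)}
&=\prod_{i>j}\{a_i,a_j\}^{B(y_i,w_j)}\prod_{i<j}c(a_i,a_j)^{B(y_i,w_j)+B(y_j,w_i)}\\
&=\prod_{i\neq j}c(a_i,a_j)^{B(y_i,w_j)},
\end{align*}
by \eqref{cIdentity}. This is the product of the conjugates of $\prod_{\delta\ne1}c(a,\delta a)^{B(y,\delta w)}$.

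For (4), use
$$\eps_i(\lambda a_i)=\eps_i(a_i)\eps_i(\lambda)\{\lambda,a_i\}^{Q(y)},\qquad c(\lambda a_i,\lambda a_j)=c(a_i,a_j)\{\lambda,1-a_j/a_i\}.$$
Moving every $\eps_i(\lambda)$ to the right produces $\prod_{i<j}\{\lambda,a_j\}^{B(y_i,y_j)}$. The terms involving $\lambda$ then multiply to $\eps^\sharp(\lambda)$.
\end{proof}

\section{Tame covers}
In this section $F$ is henselian and discretely valued, and $\FF$ is perfect. Then $k$ is algebraically closed and $\alg G_K$ is quasisplit. We use Bruhat--Tits theory as in \cite{BT,Tit,KP}.

Choose an $F$-torus $\alg S$ which is maximal $K$-split and contains a maximal $F$-split torus. Let $\alg T$ be its centralizer. Let $L/K$ be a finite extension which splits $\alg T$ and is Galois over $F$. We apply the previous sections over $K$. Thus $\Gamma=\Gal(L/K)$, $T=\alg T(K)$ and $N=\alg N(K)$, and a tilde denotes preimage in $\tilde G_K$.

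\subsection{Tame extensions of ramified tori}
Let $\model T^\circ$ be the connected N\'eron model, and put $T^\circ=\model T^\circ(\OO_K)$. Its special fibre is the product of $\alg{\bar S}$ and a connected unipotent group. Let $T^+\subset T^\circ$ be the preimage of the unipotent factor. The unique splitting over that factor embeds $T^+$ in $\tilde T$, and the image is normal in $\tilde N$ by (R2). We have $\tilde T^\circ/T^+=\alg{\bar S}'(k)$, where the torus $\alg{\bar S}'$ is the residual extension of $\alg{\bar S}$. Let $Y'$ be its cocharacter lattice, and $\zeta\in Y'$ the central cocharacter.

By (R3), each $\eta\in E^\Gamma$ reduces to a pointed morphism $\bar\eta:\Gmbar\to\alg{\bar S}'$, that is, to a cocharacter. An element $z\in K^\times$ reduces to $-\val(z)\zeta$. Comparing the two extensions of $Y^\Gamma$, we find
\begin{equation}\label{Yprime}
Y'=E^\Gamma/\OO_K^\times,\qquad \alg{\bar S}'(k)=Y'\otimes k^\times .
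\end{equation}

Fix a uniformizer $\varpi$ of $L$. Let $\nu(\eps)$ be the image of $\nu(\eps,\varpi)$ in $\tilde T/T^+$, and define $\eps^\sharp$ by \eqref{Sharp} with $a=\varpi$.

\begin{lemma}\label{Uniformizer}
For $u\in\OO_L^\times$, the image of $\nu(\eps,u\varpi)$ in $\tilde T/T^+$ is $\nu(\eps)\cdot\overline{\eps^\sharp}(\bar u)$.
\end{lemma}
\begin{proof}
For $u\in\OO_K^\times$ this is Theorem \ref{NormRelations}(4). Since $\varpi$ is an arbitrary uniformizer, it remains to treat $u\in1+\pp_L$.

Put $a(s)=\varpi(1+s(u-1))$. As $\OO_L=\OO_K[\varpi]$, the element $\gamma\varpi-\varpi$ divides $\gamma u-u$. Also
$$\gamma a(s)-a(s)=(\gamma\varpi-\varpi)\big(1+s(\gamma u-1)\big)+s\varpi(\gamma u-u).$$
So the polynomials $a(s)/\varpi$, $1-a(s)$ and $(\gamma a(s)-a(s))/(\gamma\varpi-\varpi)$, for $\gamma\ne1$, all lie in $1+\pp_L[s]$. Let $\model X\subset\mathbb A^1_{\OO_K}$ be the open set where their norms are invertible. Its special fibre is all of $\mathbb A^1_k$, and $a$ maps its generic fibre into $\alg V$.

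The morphism $\model X\to\model T^\circ$ given by $\Nm y(a(s)/\varpi)$ is lifted generically by $\nu(\eps,\varpi)^{-1}\nu(\eps,a(s))$. By (R3) this lift induces a morphism $\mathbb A^1_k\to\alg{\bar S}'$. A morphism from the affine line to a torus is constant. Now compare $s=0$ and $s=1$.
\end{proof}

For $\sigma\in\Gal(L/F)$ and $1\neq\delta\in\Gamma$, define elements of $k^\times$ by
$$\theta(\sigma)=\overline{\sigma\varpi/\varpi},\qquad \beta(\delta)=\tame_L\{\varpi,1-\delta\varpi/\varpi\}.$$
Outside wild inertia, $\beta(\delta)=1-\theta(\delta)$. If $\delta\varpi/\varpi=1+u\varpi^j$ with $u$ a unit and $j\geq1$, then $\beta(\delta)=(-1)^{j+1}\bar u$.

\begin{theorem}\label{TorusTheorem}
The group $\tilde T/T^+$ is generated by the group $Y'\otimes k^\times$ and the elements $\nu(\eps)$, with defining relations
\begin{align}
\nu(z\eps)&=\tame_L\{\varpi,z\}\cdot\nu(\eps)&&(z\in L^\times),\tag{T1}\\
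\nu(\eps)\nu(\eta)&=\prod_{\delta\ne1}\beta(\delta)^{B(y,\delta w)}\cdot\nu(\eps\eta)&&(\eta\in E),\tag{T2}\\
[\nu(\eps),\bar\eta(\lambda)]&=\lambda^{B(y,w)}&&(\eta\in E^\Gamma,\ \lambda\in k^\times),\tag{T3}\\
\nu(\eps)&=\nu(\gamma\eps)\cdot\overline{(\gamma\eps)^\sharp}(\theta(\gamma))&&(\gamma\in\Gamma).\tag{T4}
\end{align}
An element $\sigma\in\Gal(L/F)$ acts diagonally on $Y'\otimes k^\times$, and sends $\nu(\eps)$ to $\nu(\sigma\eps)\cdot\overline{(\sigma\eps)^\sharp}(\theta(\sigma))$.
\end{theorem}
\begin{proof}
Relations (T1)--(T3) are the tame symbols of parts (1), (2) and (5) of Theorem \ref{NormRelations}. Transport of structure gives $\sigma\nu(\eps,\varpi)=\nu(\sigma\eps,\sigma\varpi)$. With Lemma \ref{Uniformizer} this yields the Galois action, and (T4) is the case $\sigma\in\Gamma$.

Let $\Pi$ be the group with this presentation. The subgroup $Y'\otimes k^\times$ is normal by (T3), and maps isomorphically onto $\tilde T^\circ/T^+$. By the other relations, the quotient of $\Pi$ by it is a quotient of the coinvariants $Y_\Gamma$. But $y\mapsto\Nm y(\varpi)$ is an isomorphism $Y_\Gamma\to T/T^\circ$, inverse to the Kottwitz homomorphism (\cite[\S7]{Kot}, \cite[\S11.1]{KP}). Hence $\Pi\to\tilde T/T^+$ is an isomorphism.
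\end{proof}

\subsection{The normalizer}
Let $\Phi_2$ be the system of roots $b$ of $\alg S$ in $\alg G_K$ for which $2b$ is not a root, and let $\Delta$ be a basis of it. The absolute roots $\alpha$ restricting to a given $b\in\Phi_2$ form one $\Gamma$-orbit. No sum or difference of two of them is a root, so their lifted rank one subgroups commute.

An element $u\ne1$ of $\alg U_b(K)$ determines root homomorphisms $e_\alpha$ by $u=\prod e_\alpha(1)$. Their product gives a homomorphism $\alg{SL}_2\to\alg G$ over $K$. The unipotent splittings over $K$ then lift $\prod n_\alpha\in N$ to an element $\tilde n(u)\in\tilde N$. The map $u\mapsto\tilde n(u)$ commutes with conjugation by $N$ and with $\Gal(K/F)$.

Fix such an element $u_b$ for each $b\in\Delta$. Put $n_b=\prod n_\alpha$, $\tilde n_b=\tilde n(u_b)$ and $h_b=\prod h_\alpha$. Then $h_b\in E^\Gamma$ lies above $b^\vee$, and $n_b$ acts on $E$ by \eqref{Action}.

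\begin{theorem}\label{Normalizer}
The group $\tilde N/T^+$ is generated by $\tilde T/T^+$ and the $\tilde n_b$. Defining relations are the braid relations among the $\tilde n_b$, together with
\begin{gather*}
\tilde n_b^2=\bar h_b(-1),\qquad \Int(n_b)\nu(\eps)=\nu(\Int(n_b)\eps),\\
\Int(n_b)\bar\eta(\lambda)=(\bar\eta-\langle b,w\rangle\bar h_b)(\lambda).
\end{gather*}
\end{theorem}
\begin{proof}
By Lemma \ref{Descent}, $h_b$ is the map $n'(\tau)n'(-1)$ of our $\alg{SL}_2$ over $K$. Since $n'(-1)=n'(1)^{-1}$ and $\bar h_b(-1)^2=1$, this gives the first relation. The others follow from Theorem \ref{NormRelations}(3) and \eqref{Action}.

By \cite[Th\'eor\`eme 7.2]{BoT}, the $u_b$ define a pinning of a split reductive subgroup of $\alg G_K$ with root system $\Phi_2$. Let $b\neq b'$ be simple, let $r$ be the order of $s_bs_{b'}$, and let $\tilde g=\tilde n_b\tilde n_{b'}\cdots$ have $r-1$ factors. Let $b''\in\{b,b'\}$ index the next factor. The image $g$ of $\tilde g$ carries $b''$ to $b'$, so it carries $u_{b''}$ to $u_{b'}$ by \cite[Proposition 9.3.5]{Spr}. Hence $\tilde g\tilde n_{b''}=\tilde n_{b'}\tilde g$, which is the braid relation.

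These relations suffice, because modulo $\tilde T$ they become the Coxeter presentation of $N/T$.
\end{proof}

The Galois action is given by $\sigma\tilde n_b=\tilde n(\sigma u_b)$, and we should express the right side in the generators. Choose $\alpha$ restricting to $b\in\Delta$, with stabilizer $\Gamma_\alpha$ and fixed field $L_\alpha$. For $z\in L_\alpha^\times$ put
$$u_b(z)=\prod_{\gamma\in\Gamma/\Gamma_\alpha}e_{\gamma\alpha}(\gamma z),\qquad \tilde h_b(z)=\tilde n(u_b(z))\,\tilde n_b^{-1}.$$
Every $\tilde n(u)$ is conjugate to some $\tilde h_b(z)\tilde n_b$ by a word in the simple elements $n_{b'}$. So the following formulas are enough.

\begin{proposition}\label{hFormulas}
In $\tilde T/T^+$ we have $\tilde h_b(z)=\bar h_b(\bar z)$ for units $z$, and
\begin{align*}
\tilde h_b(z_1)\tilde h_b(z_2)&=\tame_{L_\alpha}\{z_1,z_2\}^{Q(\alpha^\vee)}\,\tilde h_b(z_1z_2),\\
\tilde h_b(\Nm_{L/L_\alpha}\varpi)&=\nu(h_\alpha)\prod_{1\neq\delta\in\Gamma_\alpha}\beta(\delta)^{Q(\alpha^\vee)}.
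\end{align*}
\end{proposition}
\begin{proof}
The map $\tilde h_b$ comes from a pointed map $\alg R_{L_\alpha/K}\Gm\to\alg T'$, which becomes $\prod(\gamma h_\alpha)(\gamma z)$ over $L$. By (R3) it is given on units by a morphism $\Gmbar\times\mathbb A^d\to\alg{\bar S}'$. This is constant along $\mathbb A^d$, which proves the first formula. The second follows from \eqref{Split} and Lemma \ref{Descent}.

For the third, group the factors of $\Psi(h_\alpha,a)$ by cosets of $\Gamma_\alpha$. Coroots from different cosets are $B$-orthogonal. By \eqref{Split} and \eqref{cIdentity}, the coset of $\gamma$ contributes
$$\prod_i(\gamma h_\alpha)(a_i)\prod_{i<j}c(a_i,a_j)^{-2Q(\alpha^\vee)}=(\gamma h_\alpha)\Big(\prod_ia_i\Big)\prod_{i\ne j}c(a_i,a_j)^{-Q(\alpha^\vee)} .$$
Descend the resulting identity on $\alg W$, as in Theorem \ref{NormRelations}(2), and put $a=\varpi$.
\end{proof}

\subsection{Stabilizers and arbitrary models}
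Let $\Apart$ be the apartment of $\alg S$ in the enlarged building over $K$. The $n_b$ generate a finite group, so they fix a point $x_0\in\Apart$. They act as reflections about $x_0$. The element $\nu(\eps)$ acts as translation by $-|\Gamma|^{-1}\sum_\gamma\gamma y$, and $T^\circ$ acts trivially. For $x\in\Apart$, define a linear map from the real span of the relative coroots to $Y'\otimes\RR$ by
$$\phi_x(b^\vee)=\bar h_b-B(x-x_0,b^\vee)\,\zeta\qquad(b\in\Delta).$$

Suppose that $x$ is fixed by $\Gal(K/F)$. Let $\model G_x$ be the model whose group $G_x$ of $\OO_K$-points is the \emph{full} stabilizer of $x$. Let $G_x^\circ$ be the parahoric subgroup. Let $\alg{\bar M}_x$ be the quotient of the special fibre by its unipotent radical, and $\alg{\bar M}'_x$ the residual extension of this quotient.

Fix a positive system $\Phi_x^+$ for the roots $\Phi_x$ of $\alg{\bar S}$ in $\alg{\bar M}_x$. Let $A'_x$ be the subgroup of $\tilde N/T^+$ which fixes $x$ and preserves $\Phi_x^+$. It contains $\alg{\bar S}'(k)$ with finite index, so it is the group of points of an algebraic group $\alg A'_x$. Theorems \ref{TorusTheorem} and \ref{Normalizer} describe it in terms of $(Q,E,\phi)$.

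\begin{theorem}\label{MainPerfect}
Assume that $\FF$ is perfect.
\begin{enumerate}
\item The identity component $(\alg{\bar M}'_x)^\circ$ is the central extension of $\alg{\bar M}_x^\circ$ with cocharacter lattice $E^\Gamma/\OO_K^\times$ and coroots $\phi_x(b^\vee)$, for $b\in\Phi_x$.
\item Over $k$ there is a canonical isomorphism of central extensions
$$\alg{\bar M}'_x\cong\big((\alg{\bar M}'_x)^\circ\rtimes\alg A'_x\big)\big/\alg{\bar S}',$$
with $\alg{\bar S}'$ embedded antidiagonally. An element of $A'_x$ acts on $(\alg{\bar M}'_x)^\circ$ by the unique automorphism compatible with its actions on $\alg{\bar M}_x^\circ$ and $Y'$.
\item The same rule gives the action of $\sigma\in\Gal(K/F)$ on $(\alg{\bar M}'_x)^\circ$. Choose $g\in N\cap G_x^\circ$ with $g\Phi_x^+=\sigma\Phi_x^+$. Then $\sigma$ sends $a\in A'_x$ to $\Int(\bar g)\big(\Int(g)^{-1}\sigma a\big)$, where $\Int(g)^{-1}\sigma a\in A'_x$ is computed in $\tilde N/T^+$.
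\item Let $\model G$ be any model of $\alg G$. After conjugation by $\alg G(F)$, the identity of $\alg G$ extends to a homomorphism $\model G\to\model G_x$ for some such $x$. The residual extension $\alg{\bar G}'$ is the pullback of $\alg{\bar M}'_x$.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $\model T^\circ\to\model G_x$ sends the unipotent factor of the special fibre into the unipotent radical, because $\alg{\bar S}$ is its own centralizer in $\alg{\bar M}_x^\circ$. Put $N_x=N\cap G_x$. By (R1), (R2) and the uniqueness of unipotent splittings, we obtain a Galois-equivariant homomorphism
\begin{equation}\label{NtoM}
\tilde N_x/T^+\to\alg{\bar M}'_x(k).
\end{equation}
It identifies $\alg{\bar S}'$ with a maximal torus.

(1) The lattice is given by \eqref{Yprime}. As in \cite{We1}, we recognize a coroot by the action of its reflection. We claim that
$$\Int(g)\phi_x(w)=\phi_{gx}(gw)\qquad\text{for all } g\in N,\ x\in\Apart .$$
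This is trivial for $g\in T^\circ$. For $\nu(\eps)$, both sides equal $\phi_x(w)+B(y,w)\zeta$, by (T3). For $n_b$ it follows from Theorem \ref{Normalizer} and the Weyl invariance of $B$. This proves the claim.

If $b\in\Phi_x$, some $g\in N\cap G_x^\circ$ induces the reflection in $b$. By the claim it negates $\phi_x(b^\vee)$. It also negates the coroot of $\alg{\bar M}'_x$ above $b^\vee$. Since it fixes $\zeta$, it negates only one lift of $b^\vee$ to $Y'\otimes\RR$. So the two lifts agree.

(2) We have $G_x=G_x^\circ N_x$, and $(N\cap G_x^\circ)/T^\circ$ is the Weyl group of $\Phi_x$ (\cite[\S4.6]{BT}, \cite{HR}). This Weyl group permutes the positive systems simply transitively. Hence the image of $A'_x$ under \eqref{NtoM} meets every component, and only $\alg{\bar S}'(k)\subset A'_x$ maps into the identity component. So multiplication gives the stated isomorphism. Two automorphisms with the stated compatibilities differ by a character of $\alg{\bar M}_x^\circ$ which is trivial on $\alg{\bar S}$, and so they are equal.

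(3) This follows from the same uniqueness and the equivariance of \eqref{NtoM}.

(4) The group $\model G(\OO_K)\rtimes\Gal(K/F)$ has bounded orbits on the building, so it fixes a point $x$. A Galois-fixed point lies in the building over $F$, so it can be moved into $\Apart$ by $\alg G(F)$. Now $\model G(\OO_K)\subset\model G_x(\OO_K)$. As $\model G$ is smooth and $\model G_x$ is affine, the identity extends \cite[\S1.7]{BT}. Apply (R2).
\end{proof}

\begin{remark}
For $\alg{SL}_2$, with $G_x\cap U_\alpha=e_\alpha(\pp^j)$, part (1) gives the coroot $\bar h_\alpha+jQ(\alpha^\vee)\zeta$. This agrees with \cite{GW}. The formula in \cite{We1} has the opposite sign.
\end{remark}

\section{Imperfect residue fields}
When $\FF$ is imperfect, passing to its perfect closure loses information. For example, let $L/F$ be separable of degree $p$, with purely inseparable residue extension $\mathbb L/\FF$ of degree $p$. Let $\pi$ be a uniformizer of $F$. Push out $\alg R_{L/F}\Gm\to\alg R_{L/F}\Gm/\Gm$ along $z\mapsto\{\pi,z\}$. For the obvious model, the residual extension is $\alg R_{\mathbb L/\FF}\Gmbar$. It is a nonsplit extension of a unipotent group, and it splits over the perfect closure. We recover the lost information from a class in $\KK/m$.

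\subsection{A class in $\KK/m$}
Return for the moment to a torus over an arbitrary field $F$. Fix a positive multiple $m$ of $4$, and a $\Gamma$-equivariant homomorphism $\chi:E\to L^\times$ with $\chi(z)=z^m$ on $L^\times$. These exist with $m=4|\Gamma|$. Indeed $E/\{\pm1\}$ is abelian and $Y$ is free, so $z\mapsto z^4$ extends to $E$, and we multiply the conjugates of an extension.

Choose $\eps_i$ above a basis $y_i$ of $Y$. Define $f:\alg T'\to\KK$ over $L$ by
\begin{equation}\label{fFormula}
f\Big(\kappa\prod_i\eps_i(a_i)\Big)=\kappa^m\prod_i\{a_i,\chi(\eps_i)\}\prod_{i<j}\{a_i,a_j\}^{mB(y_i,y_j)/2}\qquad(\kappa\in\KK).
\end{equation}
Expanding with \eqref{Split}, and then using $\{a,a\}^{m/2}=1$, we get
\begin{equation}\label{fProperties}
f(t'_1t'_2)=f(t'_1)f(t'_2)[t'_1,t'_2]^{m/2},\qquad f(\eps(a))=\{a,\chi(\eps)\}.
\end{equation}
Together with $f(\kappa)=\kappa^m$, these identities characterize $f$. So $f$ is $\Gamma$-invariant. It is a pointed section of the torsor $(\alg T')^{-m}$, and so it descends to $F$ by Lemma \ref{Descent}.

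\begin{definition}
For $t\in\alg T(F)$, let $q(t)\in\KK(F)/m$ be the class of $f(t')$, for any lift $t'\in\alg T'(F)$.
\end{definition}

To compute $q$ in characteristic zero, we need a Tate twist of $E$. Let $\bar F$ be an algebraic closure, and push $E$ out to $\bar F^\times$. The kernel $E_\chi$ of $\chi$ is then an extension of $Y$ by $\mu_m$. Put $\Lambda=\mu_m^{\otimes2}$. Tensoring with a generator $\xi$ of $\hat\ZZ(1)$ identifies the profinite completion of $E_\chi$ with an extension
\begin{equation}\label{Twist}
1\to\Lambda\to\hat E_\chi\to Y\otimes\hat\ZZ(1)\to1 .
\end{equation}
With $\omega$ the cyclotomic character, put
$$\sigma*\eps=(-1)^{Q(y)(\omega(\sigma)-1)/2}\,(\sigma\eps)^{\omega(\sigma)} .$$
The proof below shows that this is a Galois action for which \eqref{Twist} is equivariant. Let $\partial:H^1(F,Y\otimes\hat\ZZ(1))\to H^2(F,\Lambda)$ be the boundary map. Let $\kappa_t$ be the Kummer cocycle of $t\in\alg T(F)$.

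\begin{theorem}\label{Kummer}
Let $t\in\alg T(F)$, and write $t=\prod y_i(a_i)$ with $a_i\in L^\times$.
\begin{enumerate}
\item Suppose that $F$ has characteristic $p$, and $p^r$ divides $m$. Then $q(t)$ modulo $p^r$ is the unique class whose image in $\KK(L)/p^r$ is the right side of \eqref{fFormula}, with $\kappa=1$.
\item Suppose that $F$ has characteristic zero. Then the Merkurjev--Suslin isomorphism $\KK(F)/m\to H^2(F,\Lambda)$ sends $q(t)$ to $\partial(\kappa_t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We need $\KK(F)/p^r\to\KK(L)/p^r$ to be injective. For $r=1$, the Bloch--Gabber--Kato theorem embeds $\KK(F)/p$ in $\Omega^2_F\subset\Omega^2_L$. The general case follows by induction, since $\KK(L)$ has no $p$-torsion. See \cite[Chapter 9]{GS} for both facts.

(2) We pass to \'etale cohomology through the motivic complex, a device used for covers by Gaitsgory \cite{Gai} and Zhao \cite{Zh2}.

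\emph{Step 1: gerbes.} Work in the Zariski topology on smooth $F$-schemes, and pass to limits for extension fields. The complex $\ZZ(2)$ has top cohomology sheaf $\mathcal H^2=\KK$. Its sheaf $\mathcal H^1$ is constant on each connected scheme, by the Gersten resolution \cite{MVW}. Also $\ZZ/m(2)\cong\tau_{\le2}R\pi_*\Lambda$, where $\pi$ is the map from the \'etale site to the Zariski site. This follows from the Merkurjev--Suslin theorem by \cite{SV}.

Reducing $\ZZ(2)\to\KK[-2]$ modulo $m$ therefore gives a map
$$\tau_{[1,2]}R\pi_*\Lambda\longrightarrow[\KK\xrightarrow{m}\KK],$$
with target in degrees $1$ and $2$. It is bijective on $\mathcal H^2$, and surjective on $\mathcal H^1$ with constant kernel. The associated map of Picard stacks gives an additive functor $\mathcal R$, compatible with pullback, from \'etale $\Lambda$-gerbes to pairs $(P,f)$. Here $P$ is a $\KK$-torsor, and $f:P\to\KK$ satisfies $f(\kappa p)=\kappa^mf(p)$. Morphisms of gerbes are taken up to isomorphism.

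Constant sheaves have no higher Zariski cohomology on irreducible schemes. So $\mathcal R$ is bijective on isomorphism classes and surjective on automorphisms. Over a field it inverts the Merkurjev--Suslin map, once its sign is normalized. On $\Gm^r$ over $\bar F$, both automorphism groups are $\mu_m^r$, because $\KK(\bar F)$ is torsion-free. There $\mathcal R$ is an equivalence.

Choose a gerbe $\mathcal G$ on $\alg T$ and an isomorphism $\mathcal R(\mathcal G)\cong(\alg T',f)$. The fibre of $\mathcal G$ at $1$ is trivial. Since $\alg T$ is an \'etale $K(\pi,1)$, the fundamental group of $\mathcal G$ is $H\rtimes\Gal(\bar F/F)$, where $H$ is a central extension of $Y\otimes\hat\ZZ(1)$ by $\Lambda$. The point $t$ gives the section $\sigma\mapsto(\kappa_t(\sigma),\sigma)$ of $\pi_1(\alg T)$. So $q(t)$, which is the class of the fibre at $t$, is the boundary of $\kappa_t$ for $H$. It remains to identify $H$.

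\emph{Step 2: the group $H$.} By \eqref{fProperties}, an element $\eps\in E_\chi$ trivializes $y^*(\alg T',f)$. So it lifts $y$ to a map $\Gm\to\mathcal G_{\bar F}$. Let $\rho(\eps)\in H$ be the image of the loop $\xi\in\pi_1(\Gm)$. Naturality of $\mathcal R$ gives
$$\rho(z\eps)=(z\otimes\xi)^u\rho(\eps),\qquad\sigma\rho(\eps)=\rho(\sigma\eps)^{\omega(\sigma)},\qquad\rho(\eps^{[2]})=\rho(\eps)^2 .$$
Here $z\in\mu_m$, and the unit $u\in(\ZZ/m)^\times$ records the effect of $\mathcal R$ on automorphisms over $\Gm$. It is independent of $(\alg T',\chi)$, and is unchanged by extension of $F$.

For $\eps,\eta\in E_\chi$, pull $(\alg T',f)$ back to $\Gm^2$ by $(y,w)$. The section $\eps(\tau_1)\eta(\tau_2)$ identifies the pullback with the trivial torsor, equipped with $\{\tau_1,\tau_2\}^{mB(y,w)/2}$. On the two axes and the diagonal, this section restricts to $\eps$, $\eta$ and $\eps\eta$. So the pair with its three trivializations is the $B(y,w)$-th multiple of a fixed one. By additivity,
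$$\rho(\eps)\rho(\eta)=i^{B(y,w)}\rho(\eps\eta)$$
for some $i\in\Lambda$ independent of $(\alg T',\chi)$.

Take the split torus $\Gm$ with $Q(y)=1$, and $\eta=\eps$. Since $\eps^{[2]}=-\eps^2$, we find that $i^2$ is the element of order two. Thus $i$ has order four, and it is Galois-fixed because $\omega^2\equiv1\pmod4$.

It follows that $\rho'(\eps)=i^{Q(y)}\rho(\eps)$ is a homomorphism, and that
$$\sigma\rho'(\eps)=i^{Q(y)(1-\omega(\sigma))}\rho'(\sigma\eps)^{\omega(\sigma)}.$$
So $\rho'$ extends to an isomorphism $\hat E_\chi\to H$ which carries $*$ to the Galois action. It is the identity on the quotient and multiplication by $u$ on $\Lambda$. Hence $q(t)=u\,\partial(\kappa_t)$.

\emph{Step 3: the unit $u$.} Work over the rational function field $F(t,b)$. Take the trivial extension of $\Gm$, let $\eps$ be its tautological splitting, and let $\chi(\eps)=b$. Then $q(t)=\{t,b\}$, which has order $m$. Lift $\kappa_t$ to powers of $b^{-1/m}\eps\in E_\chi$. This shows that $\partial(\kappa_t)$ is represented by $-\kappa_b(\sigma_1)\otimes\sigma_1\kappa_t(\sigma_2)$. Its class is $-(b)\cup(t)=(t)\cup(b)$. Therefore $u=1$.
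\end{proof}

\subsection{The rational structure}
Let $F$ be henselian and discretely valued, with arbitrary residue field of characteristic $p$. Let $\model G$ be any model of $\alg G$. Choose a henselian discretely valued extension $F^\flat/F$ of ramification index one, whose residue field is the perfect closure $\FF^\flat$ of $\FF$. Its maximal unramified extension $K^\flat\supset K$ has residue field an algebraic closure $k^\flat$ of $k$.

By (R2), Theorem \ref{MainPerfect} computes $\alg{\bar G}'$ over $\FF^\flat$. We need part (4) of that theorem here, since a Bruhat--Tits model need not remain one over $F^\flat$.

Every point of $\alg{\bar G}(k)$ lifts to a regular semisimple $g\in\model G(\OO_K)$, because its lifts form a nonempty open subset of $\alg G(K)$, which is Zariski dense. Let $\alg T$ be the maximal $K$-torus containing $g$, and choose $m$ and $\chi$ for it. The map $\tame\circ f$ factors through a map $\tilde f:\tilde T_{K^\flat}\to(k^\flat)^\times$. Also $\tame q(g)$ is a coset of $(k^\times)^m$ in $k^\times$. Theorem \ref{Kummer} computes this coset, since $k$ is separably closed and only the $p$-part of $m$ matters.

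\begin{theorem}\label{MainImperfect}
Let $\tilde g\in\tilde G_{K^\flat}$ lie above $g$. Its reduction in $\alg{\bar G}'(k^\flat)$ belongs to $\alg{\bar G}'(k)$ if and only if
$$\tilde f(\tilde g)\in\tame q(g).$$
Every point of $\alg{\bar G}'(k)$ arises in this way. The coordinate ring of $\alg{\bar G}'$ over $\FF$ consists of the regular functions over $\FF^\flat$ which take values in $k$ at these points.
\end{theorem}
\begin{proof}
Choose $\tilde g_0\in\tilde T_K$ above $g$, and write $\tilde g=z\tilde g_0$ with $z\in(k^\flat)^\times$. By (R1) and (R2), the reduction of $\tilde g$ is $k$-rational exactly when $z\in k^\times$. All rational points above $\bar g$ occur in this way. We have $\tilde f(\tilde g_0)\in\tame q(g)$ and $\tilde f(\tilde g)=z^m\tilde f(\tilde g_0)$. So the stated condition says that $z^m\in(k^\times)^m$. This is equivalent to $z\in k^\times$, since $k$ contains every root of unity of $k^\flat$.

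For the last claim, choose a basis $(c_j)$ of $\FF^\flat$ over $\FF$ with $c_0=1$. It remains linearly independent over $k$. Write a function as $\sum c_j\varphi_j$, with each $\varphi_j$ defined over $\FF$. If it is $k$-valued on $\alg{\bar G}'(k)$, then $\varphi_j$ vanishes there for $j\ne0$. That set is dense because $\alg{\bar G}'$ is smooth, so these $\varphi_j$ are zero.
\end{proof}

\begin{remark}
The test is insensitive to roots of unity. So $\tilde f(\tilde g)$ may be evaluated after a finite extension of $K^\flat$ which splits the tori involved. There $\nu$ is the product \eqref{Product}, and $f$ is given by \eqref{fFormula}.

If $\alg G_K$ is quasisplit, as in \cite[\S4.6]{BT}, a single torus suffices. Indeed the subgroup $\tilde G_K\subset\tilde G_{K^\flat}$ is then generated by the lifted root subgroups and by $\tilde T_K$, where $\alg T$ is the centralizer of a maximal split torus. The proof above shows that the same test cuts out $\tilde T_K$.
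\end{remark}

\section{Examples}
Let $F$ be a local field of odd residue characteristic, with uniformizer $\pi$. Put $\varpi^2=\pi$, and let $\gamma$ generate $\Gal(F(\varpi)/F)$. Let $\alg T$ be the torus on whose cocharacter lattice $\gamma$ acts by $-1$. Then $\alg T(F)$ is compact, and $\alg{\bar M}_x$ is the finite group $Y/2Y$. The residual extension of the parahoric is trivial. Here $\theta(\gamma)=-1$ and $\beta(\gamma)=2$.

\subsection{The ramified group $\alg U_1$}
Let $Y=\ZZ$ and $Q(1)=d$. Choose $\eps$ above $1$, defined over $F(\varpi)$. Then $\gamma\eps=z\eps^{-1}$ for some $z\in F^\times$, well defined modulo norms. Formula \eqref{Sharp} gives $(\gamma\eps)^\sharp=(-4)^dz$. So (T1), (T4) and (T2) give
$$\nu(\eps)=(-1)^{\val z}\tame\{-\pi,z\}\,\nu(\eps^{-1}),\qquad\nu(\eps)\nu(\eps^{-1})=4^d .$$
Thus $\alg{\bar M}'_x$ is generated by $\Gmbar$ and the $\FF$-rational point $\nu(\eps)$, with
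$$\nu(\eps)^2=4^d\tame\{\pi,z\}.$$
The extension splits over $\FF$ exactly when this is a square, that is, when $z$ is a norm from $F(\varpi)$.

\subsection{A torus of type $\mathsf E_8$}
For any $Y$, relations (T1) and (T2) give $[\nu(\eps),\nu(\eta)]=(-1)^{B(y,w)}$. Let $Y$ be the $\mathsf E_8$ lattice, with $Q=1$ on the roots. Then $B$ is nondegenerate modulo $2$, so $\alg{\bar M}'_x$ is a Heisenberg extension of $(\ZZ/2)^8$ with centre $\Gmbar$. It splits over no extension of $\FF$. Passing to the splitting field $F(\varpi)$ squares the tame symbol, and so erases this commutator.

\end{document}
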